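\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remarks}{Remarks}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\ind}{ind}

\title{A quadratic lower bound for cobordism of diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the analogue of Gromov's linear null-cobordism conjecture for
cobordism of diffeomorphisms is false in every even dimension $n\ge 6$.
A diffeomorphism that is almost an isometry, on a manifold of bounded geometry
and volume $V$, may bound and yet bound nothing of volume less than $cV^2$.
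We also compare this with ordinary cobordism.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $n=2k\ge 6$ is an even integer. Manifolds are smooth, compact and
oriented, but not necessarily connected, and diffeomorphisms preserve
orientation. A \emph{null-cobordism} of a diffeomorphism $f$ of a closed
$n$--manifold $M$ is a pair $(W,F)$, where $\partial W=M$ and $F$ is a
diffeomorphism of $W$ extending $f$.

A metric has \emph{bounded geometry} if its sectional curvatures lie in
$[-1,1]$ and its injectivity radius is at least $1$. If there is a boundary, we
ask that the metric be a product on a collar of width $1$ and that its double
have bounded geometry. Write $\Vol(W)$ for the infimum of the volumes of such
metrics on $W$, and $\Delta(W)$ for the least number of top-dimensional
simplices in a triangulation of $W$. Triangulating at unit scale gives the
standard estimate
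\begin{equation}\label{triang}
\Delta(W)\le C\,\Vol(W),
\end{equation}
with $C$ depending only on the dimension (see \cite[Appendix]{MW}).

Gromov \cite{Gr96,Gr99} conjectured that a null-cobordant manifold $M$ bounds a
manifold $W$ with $\Vol(W)\le C\Vol(M)$. Chambers, Dotterrer, Manin and
Weinberger \cite{CDMW} proved the bound $O(\Vol(M)^{1+\delta})$ for every
$\delta>0$. Manin and Weinberger \cite{MW} obtained the same bound for PL
manifolds of bounded geometry, with or without prescribed singularities, and for
bordism over any finite complex. One may ask whether such bounds persist for
diffeomorphisms with bounded Lipschitz constant. They do not.

\begin{theorem}[Quadratic Lower Bound]\label{main}
Given an even integer $n\ge 6$ and a number $L>1$, there is a constant $c>0$
with the following property. For arbitrarily large $V$ there are a closed
Riemannian $n$--manifold $M$ and a diffeomorphism $f$ of $M$ such that
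\begin{enumerate}
\item $M$ has bounded geometry and volume $V$,
\item the derivatives of $f$ and $f^{-1}$ have norm at most $L$,
\item $f$ is null-cobordant, and
\item every null-cobordism $(W,F)$ of $f$ satisfies $\Delta(W)\ge cV^2$ and
$\Vol(W)\ge cV^2$.
\end{enumerate}
\end{theorem}

Part (4) puts no condition on the distortion of $F$. The triangulation of $W$
need not have bounded geometry, and need not be related to the metric on $M$.

Theorem \ref{main} falls short of Gromov's original conjecture, which concerns
manifolds without diffeomorphisms and is not settled here. The question for
diffeomorphisms belongs to the family of quantitative cobordism problems
described in \cite{MW}, but we do not know of a place where it has been posed
explicitly or studied.

The closest earlier result known to us is the quadratic lower bound of Manin and
Weinberger \cite[Section 2.1]{MW} for filling certain triangulated spheres by
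discs of bounded geometry. It is proved with Pontryagin numbers, and the
triangulation of the boundary is prescribed. Our bound comes from torsion in
homology, whose use in bounding the size of triangulations is well known
\cite{MP,So}.

In Section \ref{sec:torsion} we recall Kreck's classification of
diffeomorphisms up to cobordism. We then show that a cobordism between two
suitable diffeomorphisms yields a rational conjugacy between their actions on
homology, whose denominator is bounded by the torsion of the cobordism.

The main construction is in Section \ref{sec:algebra}. We build two banded
integer matrices, with $N$ layers each, which are conjugate by a matrix that
changes by a fixed rotation from one layer to the next. The change between
neighbouring layers is bounded, but the denominators accumulate, and we prove
that no other conjugacy avoids this.

Section \ref{sec:real} realizes the matrices by diffeomorphisms, and Section
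\ref{sec:proof} completes the proof. Some variations are given in Section
\ref{sec:var}, and Section \ref{sec:ord} compares the result with ordinary
cobordism.

\section{Cobordisms and torsion}\label{sec:torsion}

Put $\epsilon=(-1)^k$. An \emph{isometric structure} $(H,b,t)$ consists of a
finitely generated free abelian group $H$, a unimodular $\epsilon$--symmetric
form $b$ on $H$, and an automorphism $t$ of $H$ preserving $b$. A diffeomorphism
$f$ of a closed $n$--manifold $M$ determines one, namely $H_k(M)/\Tors$ with the
intersection form and $f_*$. We write $rH$ for the orthogonal sum of $r$ copies
of $H$.

The structure is \emph{anisotropic} if $b$ does not vanish identically on any
non-zero $t$--invariant subspace of $H\otimes\Q$. A \emph{rational isomorphism}
from $H_+$ to $H_-$ is an isometry $\gamma\colon H_+\otimes\Q\to H_-\otimes\Q$
with $\gamma t_+=t_-\gamma$. Its \emph{index} is
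\[
\ind(\gamma)=[\,H_+ : H_+\cap\gamma^{-1}(H_-)\,].
\]

Our null-cobordisms come from the following theorem.

\begin{theorem}[Kreck \cite{Kr84}]\label{kreck}
A diffeomorphism $f$ of a closed $n$--manifold $M$ is null-cobordant if and only
if $M$ and the mapping torus of $f$ are oriented boundaries, and $H_k(M)/\Tors$
has an $f_*$--invariant direct summand of half rank on which the intersection
form vanishes.
\end{theorem}

\begin{corollary}\label{exists}
Let $f_+$ and $f_-$ be diffeomorphisms of a closed $n$--manifold $X$ whose
isometric structures are rationally isomorphic. Then the disjoint union of two
copies of $(X,f_+)$ and two copies of $(-X,f_-)$ is null-cobordant.
\end{corollary}

\begin{proof}
The underlying manifold bounds two copies of $X\times[0,1]$. The mapping torus
consists of two copies of a closed manifold of odd dimension, and the oriented
cobordism groups in odd dimensions are annihilated by $2$ \cite{Wa60}. For the
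direct summand, intersect the graph of a rational isomorphism with the integral
lattice.
\end{proof}

Conversely, a cobordism between anisotropic structures produces a rational
isomorphism, and its homology records the index.

\begin{lemma}[Index Lemma]\label{index}
Let $(W,F)$ be a null-cobordism of $(M_+,f_+)\sqcup(-M_-,f_-)$. Suppose that the
groups $H_\pm=H_k(M_\pm)$ are torsion-free and that both isometric structures
are anisotropic. Then there is a rational isomorphism $\gamma$ from $H_+$ to
$H_-$ such that
\[
|\Tors H_k(W,M_-)|\ \ge\ \ind(\gamma).
\]
\end{lemma}

\begin{proof}
Let $K$ be the kernel of $H_+\oplus H_-\to H_k(W)$. By Poincar\'e--Lefschetz
duality, $K\otimes\Q$ has half the dimension of $(H_+\oplus H_-)\otimes\Q$, and
the form $b_+\oplus(-b_-)$ vanishes on it. Since $F$ extends $f_+\sqcup f_-$, it
is invariant under $t_+\oplus t_-$.

The intersection of $K\otimes\Q$ with either summand is invariant and isotropic,
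hence zero. Both projections of $K\otimes\Q$ are therefore injective, and by
counting dimensions they are bijective. Thus $K\otimes\Q$ is the graph of a
rational isomorphism $\gamma$.

Let $K_+$ be the projection of $K$ to $H_+$. It has finite index, and
$K_+\subset H_+\cap\gamma^{-1}(H_-)$. An element of $H_+$ lies in $K_+$ exactly
when its image in $H_k(W)$ comes from $H_-$, that is, when it dies in
$H_k(W,M_-)$. So $H_k(W,M_-)$ contains the finite group $H_+/K_+$, whose order
is at least $\ind(\gamma)$.
\end{proof}

The next estimate is a form of a lemma of Gabber; see Soul\'e \cite{So}.

\begin{lemma}\label{hadamard}
If $W$ is an $(n+1)$--manifold and $M_-$ is a union of components of
$\partial W$, then
\[
\log|\Tors H_k(W,M_-)|\ \le\ 2^{n+1}\log(k+2)\,\Delta(W).
\]
\end{lemma}

\begin{proof}
Take a smallest triangulation, and let $\rho$ be the rank of
$\partial\colon C_{k+1}(W,M_-)\to C_k(W,M_-)$. The torsion of $H_k(W,M_-)$ is
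contained in that of the cokernel of $\partial$. The order of the latter is the
greatest common divisor of the $\rho\times\rho$ minors of $\partial$. Each column
of $\partial$ has Euclidean length at most $\sqrt{k+2}$, so by Hadamard's
inequality these minors have absolute value at most $(k+2)^{\rho/2}$. Finally,
$\rho$ is at most the number of $(k+1)$--simplices, which is at most
$2^{n+2}\Delta(W)$.
\end{proof}

\section{Two isometric structures}\label{sec:algebra}

Choose a prime $\ell\ge 11$ and put $N=\ell-1$. Let $\Lambda=\Z[i]^N$, regarded
as a free abelian group of rank $2N$ with the inner product
$\langle x,y\rangle=\operatorname{Re}\sum_j x_j\bar y_j$. On
$H=\Lambda\oplus\Lambda$ we use the hyperbolic form
\[
b\bigl((x,y),(x',y')\bigr)=\langle x,y'\rangle+\epsilon\langle y,x'\rangle .
\]
For $z\in\Z[i]$, consider the $N\times N$ Hermitian matrix
\[
T(z)=\begin{pmatrix}
0&z&&\\ \bar z&0&\ddots&\\ &\ddots&\ddots&z\\ &&\bar z&0
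\end{pmatrix}.
\]
Set $S(z)=T(z)$ if $\epsilon=-1$, and $S(z)=iT(z)$ if $\epsilon=1$. In both cases
$S(z)$ is an endomorphism of $\Lambda$ with adjoint $-\epsilon S(z)$.

For any endomorphism $S$ with adjoint $-\epsilon S$, the maps
\[
U_S(x,y)=(x+Sy,\,y),\qquad \sigma(x,y)=(\epsilon y,\,x)
\]
preserve $b$. Their composite $t=U_S\,\sigma$ is given by
$t(x,y)=(Sx+\epsilon y,\,x)$. If $S$ is made to act on both summands of $H$, then
$t^2=St+\epsilon$, that is,
\begin{equation}\label{trace}
S=t-\epsilon\,t^{-1}.
\end{equation}
Define $H_+=(H,b,t_+)$ and $H_-=(H,b,t_-)$ by taking
\[
S_+=S(5),\qquad S_-=S(3+4i).
\]

\begin{lemma}\label{conj}
The structures $H_+$ and $H_-$ are rationally isomorphic.
\end{lemma}

\begin{proof}
The number $u=(3+4i)/5$ has absolute value $1$. Let $D$ be the diagonal matrix
with entries $u^{\,j-N/2}$, $1\le j\le N$. It is an isometry of
$\Lambda\otimes\Q$, it commutes with $i$, and $D^{-1}T(5)D=T(5u)$. Hence
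$D^{-1}\oplus D^{-1}$ is a rational isomorphism.
\end{proof}

To prove anisotropy we use the sign of the form on an eigenspace with eigenvalue
on the unit circle, as in Milnor \cite{Mi}.

\begin{lemma}\label{aniso}
For every $r\ge1$, the structures $rH_+$ and $rH_-$ are anisotropic.
\end{lemma}

\begin{proof}
By Lemma \ref{conj} it is enough to treat $rH_+$. Write $t$, $S$ and $T$ for the
operators induced on it by $t_+$, $S_+$ and $T(5)$. Note that
$S^2=-\epsilon T^2$.

The matrix $T(5)$ is five times the adjacency matrix of a path with $\ell-1$
vertices, so its eigenvalues are $10\cos(\pi j/\ell)$ for $1\le j\le\ell-1$. Thus
$T^2$ is diagonalizable, with eigenvalues $50+50\cos(2\pi j/\ell)$. Since $\ell$
is prime these numbers are all Galois conjugate, and so the minimal polynomial
of $T^2$ over $\Q$ is irreducible. The root with $j=(\ell-1)/2$ is $\mu^2$, where
\[
0<\mu=10\sin\frac{\pi}{2\ell}<\frac{5\pi}{\ell}<2 .
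\]

Let $E\ne0$ be a $t$--invariant rational subspace. By \eqref{trace} it is
invariant under $T^2$, and by irreducibility $\mu^2$ is an eigenvalue of $T^2$ on
$E\otimes_\Q\C$. The corresponding eigenspace is $t$--invariant, so it contains
an eigenvector $v$ of $t$, say $tv=\lambda v$. Equation \eqref{trace} gives
$(\lambda-\epsilon\lambda^{-1})^2=-\epsilon\mu^2$, or
\[
\lambda^2+\lambda^{-2}=\epsilon(2-\mu^2)\in(-2,2).
\]
Hence $|\lambda|=1$ and $\lambda^2\neq\pm1$.

The formula for $t$ shows that $v=(\lambda y,y)$ for some non-zero
$y\in\Lambda^r\otimes_\Z\C$. Extend $b$ and the inner product bilinearly, and let
a bar denote conjugation in the factor $\C$. Then $\bar v\in E\otimes_\Q\C$, and
\[
b(v,\bar v)=(\lambda+\epsilon\bar\lambda)\,\langle y,\bar y\rangle\neq0 .
\]
So $b$ does not vanish on $E$.
\end{proof}

The two structures look very different modulo $5$. The following lemma turns
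that difference into a bound on the index.

\begin{lemma}\label{lattice}
Let $A$ and $B$ be lattices of full rank and equal covolume in a
finite-dimensional rational vector space, and let $p$ be a prime. Suppose that a
linear map $\Theta$ satisfies $\Theta A\subset p^eA$ and $\Theta B\subset B$, and
has rank at least $\rho$ on $B/pB$. Then
\[
[A:A\cap B]^2\ \ge\ p^{\,e\rho}.
\]
\end{lemma}

\begin{proof}
Choose a basis $\{a_j\}$ of $A$ and positive rational numbers $d_j$ such that
$\{d_ja_j\}$ is a basis of $B$. The index $a=[A:A\cap B]$ is the product of the
numerators of the $d_j$ in lowest terms. Equality of covolumes means
$\prod d_j=1$, so $a$ is also the product of their denominators.

Let $(\theta_{hj})$ be the matrix of $\Theta$ in the first basis; its entries are
divisible by $p^e$. In the second basis the matrix is
$(d_h^{-1}\theta_{hj}d_j)$. Some $\rho\times\rho$ minor of the latter, with rows
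$I$ and columns $J$, is prime to $p$. This minor is
$\prod_{j\in J}d_j\big/\prod_{h\in I}d_h$ times an integer divisible by
$p^{e\rho}$. Taking $p$--adic valuations, we get
\[
e\rho\ \le\ v_p\Bigl(\prod_{h\in I}d_h\Bigr)-v_p\Bigl(\prod_{j\in J}d_j\Bigr)
\ \le\ 2v_p(a). \qedhere
\]
\end{proof}

\begin{proposition}\label{far}
Every rational isomorphism $\gamma$ from $rH_+$ to $rH_-$ has
\[
\ind(\gamma)\ \ge\ 5^{\,rN^2/2}.
\]
\end{proposition}

\begin{proof}
We apply Lemma \ref{lattice} with $p=5$, $A=rH_+$, $B=\gamma^{-1}(rH_-)$ and
$\Theta=S_+^{N/2}$. The two lattices are unimodular for the same form, so they
have equal covolume. Since $S_+$ is divisible by $5$, we may take $e=N/2$.

By \eqref{trace}, $\gamma$ carries $S_+$ to $S_-$. So $\Theta$ preserves $B$, and
acts on it as $S_-^{N/2}$ acts on $rH_-$. Now
\[
\Z[i]/5\ \cong\ \Z[i]/(2+i)\times\Z[i]/(2-i)\ \cong\ \F_5\times\F_5,
\qquad 3\pm4i=(2\pm i)^2 .
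\]
In each factor, one of $3+4i$ and $3-4i$ vanishes and the other is a unit. So in
each factor $S_-$ becomes a non-zero multiple of a nilpotent Jordan block of size
$N$, and its $(N/2)$th power has rank $N/2$. It follows that $S_-^{N/2}$ has rank
$N$ on $\Lambda/5\Lambda$, and that $\Theta$ has rank $\rho=2rN$ on $B/5B$. Thus
$e\rho=rN^2$.
\end{proof}

\begin{remarks}
(1) The estimate is exact. Since $u=(2+i)/(2-i)$, the ideal
$\Z[i]\cap u^{j}\Z[i]$ has index $5^{|j|}$. As $\sum_{j=1}^N|j-N/2|=N^2/4$, the
isomorphism of Lemma \ref{conj} has index $5^{N^2/2}$.

(2) The entries of $T(5)$ and $T(3+4i)$ involve only the ratios of consecutive
entries of $D$. This is why bounded matrices can conceal so large an index.
\end{remarks}

\section{Realization on a chain}\label{sec:real}

Let $Z_g$ be the connected sum of $g$ copies of $S^k\times S^k$. Its homology in
degree $k$ is $\Z^g\oplus\Z^g$ with the hyperbolic form. We use the theorem of
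Wall \cite{Wa63} (see also Kreck \cite{Kr79}) that every automorphism preserving
both this form and the function $q(x,y)=\langle x,y\rangle \bmod 2$ is induced
by a diffeomorphism of $Z_g$. By the disc theorem, the diffeomorphism can be
taken to be the identity on two given disjoint discs.

Let $P$ be $Z_2$ with two open discs removed, and identify $H_k(P)$ with
$\Z[i]\oplus\Z[i]$. Give $P$ and the disc $D^n$ metrics which, near each
boundary component, are the product of the unit sphere with an interval. Glue
$N$ copies of $P$ in a row and cap off the ends:
\[
X=D^n\cup P_1\cup\dots\cup P_N\cup D^n .
\]
Then $H_k(X)=H$, with $P_j$ carrying the $j$th coordinates, and the intersection
form is $b$. Call the resulting metric $g$.

\begin{lemma}\label{real}
There are a constant $L_0$, depending only on $n$, and diffeomorphisms $f_\pm$
of $X$ with the following properties.
\begin{enumerate}
\item $f_\pm$ induces $t_\pm$ on $H$, and is the identity on the two caps.
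\item The derivatives of $f_\pm$ and $f_\pm^{-1}$ have norm at most $L_0$.
\item The metrics $g^\pm_s=(1-s)g+s\,f_\pm^*g$, $0\le s\le1$, have sectional
curvatures in $[-L_0,L_0]$, injectivity radius at least $1/L_0$, and volume
between $N/L_0$ and $L_0N$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\sigma$ preserves $q$, so its restriction to one block is induced by a
diffeomorphism of $P$ which is the identity near the boundary. Apply this
diffeomorphism on every $P_j$, and call the result $\alpha$.

Let $z$ be $5$ or $3+4i$. Write $S(z)=S_1+\dots+S_{N-1}$, where $S_j$ retains
only the entries in positions $(j,j+1)$ and $(j+1,j)$. The number
$\langle S_jy,y\rangle$ is even when $\epsilon=-1$ and zero when $\epsilon=1$, so
$U_{S_j}$ preserves $q$. Now $P\cup P$ is $Z_4$ with two discs removed. Hence
there is a diffeomorphism of $P\cup P$, equal to the identity near the boundary
and independent of $j$ and $N$, whose copy $\tau_j$ on $P_j\cup P_{j+1}$ induces
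$U_{S_j}$. Put
\[
f_\pm=\Bigl(\prod_{j\text{ odd}}\tau_j\Bigr)\circ
\Bigl(\prod_{j\text{ even}}\tau_j\Bigr)\circ\alpha ,
\]
with $z=5$ for $f_+$ and $z=3+4i$ for $f_-$. Since $U_SU_{S'}=U_{S+S'}$, this
gives (1).

Each of the three factors consists of copies of one fixed diffeomorphism with
disjoint supports, which gives (2). For the same reason, the restriction of the
pair $(g,f_\pm^*g)$ to any three consecutive pieces of $X$ is one of finitely
many models, independent of $N$. As $s$ ranges over a compact interval, (3)
follows after enlarging $L_0$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

The diffeomorphisms $f_\pm$ have bounded distortion. To bring it below $L$ we
spread it over many copies of $X$. Choose an integer $m$ with $1+L_0^4/m\le L^2$,
and let
\[
Y=X\times\{0,1,\dots,m-1\}.
\]
Give $X\times\{j\}$ the metric $g^\pm_{j/m}$, and define a diffeomorphism
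$\varphi_\pm$ of $Y$ by
\[
\varphi_\pm(x,j)=
\begin{cases}
(x,\,j+1)&\text{if } j<m-1,\\
(f_\pm(x),\,0)&\text{if } j=m-1 .
\end{cases}
\]
Then $\varphi_\pm^m$ is $f_\pm$ on each copy of $X$. Let $(M_\pm,h_\pm)$ consist
of two copies of $(Y,\varphi_\pm)$, and put
\[
(M,f)=(M_+,h_+)\sqcup(-M_-,h_-).
\]

By Lemma \ref{real}(3), $M$ has bounded geometry after its metric is multiplied
by a constant depending only on $n$. Its volume $V$ then satisfies
\begin{equation}\label{volume}
mN/C\ \le\ V\ \le\ CmN,
\end{equation}
with $C$ depending only on $n$. In particular $V\to\infty$ as $\ell\to\infty$.
This proves (1).

For (2), note that $L_0^{-2}g\le f_\pm^*g\le L_0^2g$. Therefore
\[
g^\pm_{s'}\ \le\ \bigl(1+L_0^4\,|s-s'|\bigr)\,g^\pm_s
\]
for all $s$ and $s'$. Also $f_\pm$ is an isometry from $g_1^\pm$ to $g_0^\pm$. By
the choice of $m$, the derivatives of $\varphi_\pm$ and its inverse have norm at
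most $L$. Rescaling does not affect this.

For (3), Lemma \ref{conj} and Corollary \ref{exists} give a null-cobordism
$(W_0,F_0)$ of two copies of $(X,f_+)$ together with two copies of $(-X,f_-)$.
Define a diffeomorphism of $W_0\times\{0,\dots,m-1\}$ by the formula for
$\varphi_\pm$, with $F_0$ in place of $f_\pm$. This is a null-cobordism of $f$.

Finally, let $(W,F)$ be any null-cobordism of $f$. Then $(W,F^m)$ is a
null-cobordism of $(M_+,h_+^m)\sqcup(-M_-,h_-^m)$. The isometric structures of
these two parts are $2mH_+$ and $2mH_-$, which are anisotropic by Lemma
\ref{aniso}. Lemma \ref{index} and Proposition \ref{far} give
\begin{equation}\label{torsion}
|\Tors H_k(W,M_-)|\ \ge\ 5^{\,mN^2}.
\end{equation}
By Lemma \ref{hadamard},
\[
\Delta(W)\ \ge\ \frac{\log 5}{2^{n+1}\log(k+2)}\;mN^2 .
\]
Since $m$ depends only on $n$ and $L$, \eqref{volume} gives $\Delta(W)\ge cV^2$.
The bound on $\Vol(W)$ follows from \eqref{triang} after decreasing $c$. This
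proves (4), and the theorem. \qed

\section{Variations}\label{sec:var}

\subsection{Multiples}
Taking several copies does not lower the cost per copy. For $d$ disjoint copies
of $(M,f)$, the argument above applies with $r=2md$. So every null-cobordism of
these $d$ copies has at least $c\,d\,V^2$ top-dimensional simplices.

\subsection{Singular fillings and non-invertible maps}
The proof of Lemma \ref{index} uses only two facts: the pair $(W,M)$ satisfies
rational Poincar\'e--Lefschetz duality, and $f$ extends to a continuous self-map
of $W$. Hence \eqref{torsion} holds for every finite simplicial pair with these
properties. By the proof of Lemma \ref{hadamard}, such a complex has at least
$c'V^2$ simplices of dimension $k+1$, where $c'>0$ depends only on $n$ and $L$.
Thus nothing is gained by allowing PL or rational homology manifolds for $W$, or
arbitrary continuous maps for $F$.

\subsection{Connected manifolds}
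The decomposition $M=M_+\sqcup-M_-$ is what makes our bound independent of the
boundary triangulation. If that triangulation is prescribed, there are connected
examples with distortion at most $L_0$.

Take $m=1$, and attach three $1$--handles to $M\times[0,1]$ inside the caps, so
as to join the four components. Since $f$ is the identity on the caps, it extends
to a cobordism from $(M,f)$ to a diffeomorphism $f'$ of the connected sum $M'$.
This cobordism is assembled from $O(N)$ pieces of finitely many types, so it has
a triangulation with $O(N)$ simplices. The diffeomorphism $f'$ is null-cobordant
because $f$ is. Any null-cobordism of $f'$ extending the induced triangulation of
$M'$ can be glued on to give one of $f$. It therefore has at least a constant
times $N^2$ simplices when $N$ is large.

\section{Relations to ordinary cobordism}\label{sec:ord}

Theorem \ref{kreck} lists three obstructions. In our examples, the first two can
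be removed at almost linear cost. The manifold $M$ is diffeomorphic to the
boundary of $2m$ copies of $X\times[0,1]$, which has volume $O(V)$. The metrics
$g_s^\pm$ fit together to give the mapping torus of $f$ a metric which, after
rescaling, has bounded geometry and volume $O(V)$. By \cite{CDMW}, the mapping
torus bounds a manifold of volume $O(V^{1+\delta})$ for every $\delta>0$.

So $f$ is an example where the mapping torus has an almost linear filling, while
every filling that extends its fibration over the circle has a fibre of at least
quadratic size. The loss is caused by the isometric structure, the one invariant
in Kreck's theorem that is not an ordinary cobordism class.

This also shows why the argument does not reach Gromov's original conjecture.
Without the automorphisms $t_\pm$, the identity of $H$ is an isomorphism of index
$1$, and Proposition \ref{far} has no counterpart.

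\end{document}
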